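\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}

\title{Anisotropic Gaussian random fields:\\
A short proof of the bounds on hitting probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Hinojosa-Calleja and Sanz-Sol\'e that
bound the hitting probabilities of an anisotropic Gaussian random field by a
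Hausdorff measure and a capacity built from gauge functions. The upper bound is
obtained by applying Kolmogorov's chaining to a cut-off of the field. As a
result, both bounds follow from the law of the field at two points. We also
prove the application to heat equations with a noise fractional in time,
including the case where the canonical metric has a logarithmic factor.
\end{abstract}

\noindent{\small\emph{MSC:} 60G60, 60G15, 60H15, 60G22.
\emph{Keywords:} hitting probabilities, capacity, Hausdorff measure, chaining,
fractional noise.}

\section{Introduction}

This article concerns the probability that an anisotropic Gaussian random field
visits a given set. Its purpose is to give a short, self-contained proof of the
main results of Hinojosa-Calleja and Sanz-Sol\'e \cite{HS}. These are four
abstract criteria \cite[Theorems 3.2--3.5]{HS} and the theorem on stochastic
heat equations for which they were designed \cite[Theorem 4.2]{HS}.

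For an $\R^D$-valued Gaussian field $M$ on a compact set $K$, the results have
the form
\begin{equation}\label{main}
c\,\Capa_{1/g}(A)\le P(M(K)\cap A\ne\emptyset)\le C\,\mathcal H_g(A).
\end{equation}
Up to constants, $g(\tau)$ is $\tau^D$ divided by the volume of a ball of radius
$\tau$ in the canonical metric. When this metric is comparable to a sum of
powers, $g$ is a power and \eqref{main} is proved in \cite{BLX,X}; see also
\cite{DKN,DS}. One-parameter processes with a general variance function are
studied in \cite{NV,HV}, and recent results in the critical dimension can be
found in \cite{HLX}. In \cite{HS} the powers are replaced by gauge functions.
This covers the heat equation with fractional-colored noise, whose canonical
metric may contain a logarithm \cite{TX}.

The proofs of the upper bound in \cite{DS,HS,HV} share a pattern. On each small
cell of $K$, the whole field is split into its conditional expectation given one
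value and an independent remainder. The supremum of the remainder is estimated
by a Garsia--Rodemich--Rumsey or Dudley--Fernique inequality, and the two pieces
are then recombined. The sharp bound for a nonlinear equation in \cite{DNP} also
passes through the joint law of a value and a supremum. We use no such
decomposition. To estimate the probability that $M$ enters the ball $B_\eps(z)$,
we apply chaining once, on all of $K$, to the scalar field
\[
F(x)=\big(2\eps-|M(x)-z|\big)_+ .
\]
An increment of $F$ vanishes unless $M$ is near $z$ at one of its two endpoints.
Its moments therefore already contain the factor $\eps^D$, and chaining only has
to count the points of a net. The chaining itself is the classical $L^p$
argument of Kolmogorov and Pisier (see \cite[Chapter 11]{LT}). We have not seen
it applied in this way to hitting probabilities.

Section \ref{s2} fixes the notation. Section \ref{s3} derives both inequalities
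in \eqref{main} from one regression formula, for any number of gauge functions.
For the lower bound we keep the usual second moment method
\cite{Ka,DKN,BLX,DS}. As in \cite{NV,HV}, we use nondeterminism only for nearby
points. This removes the hypothesis of \cite{HS} on correlations, and with it
the need to check that hypothesis for the heat equation.

Section \ref{s4} treats the heat equation. The estimates of its canonical metric
are known \cite{T,TX,HS} (see also \cite{HSWX}), but we prove them, since they
are a large part of the work in \cite{HS}. Each Fourier mode of the solution is
a fractional Ornstein--Uhlenbeck process \cite{CKM}. Positivity of its
covariance separates time from space, and its Langevin equation gives both
bounds in time at once. The spatial integral is evaluated essentially as in
\cite{TX}. Section \ref{s5} checks that the hypotheses of the four criteria of
\cite{HS} imply ours; it is not needed for the heat equation.

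\section{Preliminaries and notations}\label{s2}

We write $B_r(z)$ for an open Euclidean ball, $|B|$ for the Lebesgue measure of
a set, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The probability space is
complete. Positive constants $c,C$ may depend on the field, its parameter set
and the gauge functions, but not on the target set, its location or the scale
$\eps$. The symbol $\asymp$ denotes two-sided bounds with such constants.

A \emph{gauge function} is an increasing homeomorphism of $\R_+$. A gauge given
only on a compact interval $[0,r]$ is extended in any way; this affects only the
constants. Fix gauge functions $q_1,\dots,q_k$. For $x=(x_1,\dots,x_k)$ and $y$
in $\R^{d_1}\times\dots\times\R^{d_k}$, and $\tau>0$, put
\[
\rho(x,y)=\max_i q_i(|x_i-y_i|),\qquad
V(\tau)=\prod_{i=1}^k\big(q_i^{-1}(\tau)\big)^{d_i},\qquad
g(\tau)=\frac{\tau^D}{V(\tau)} .
\]
For $k=1$ and $k=2$, $g$ is the function called $g_q$ and $\bar g_q$ in
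\cite{HS}. We will not need a triangle inequality for $\rho$.

The set $\{y:\rho(x,y)\le\tau\}$ is a product of balls, and its volume is a
constant times $V(\tau)$. Moreover, for $\tau\le1$ a compact set $K$ has a
\emph{$\tau$-net} with at most $C/V(\tau)$ points, that is, a subset $K'$ such
that each $x\in K$ satisfies $\rho(x,y)\le\tau$ for some $y\in K'$. To see this,
cut each $\R^{d_i}$ into cubes of diameter $q_i^{-1}(\tau)$ and choose a point
of $K$ in each product of cubes that meets $K$.

For a Borel set $A\subset\R^D$, define
\begin{gather*}
\mathcal H_g(A)=\lim_{\eps\downarrow0}\ \inf\Big\{\sum_i g(2r_i):
A\subset\bigcup_i B_{r_i}(z_i),\ 0<r_i\le\eps\Big\},\\
\Capa_{1/g}(A)=\Big[\inf_m\mathcal E(m)\Big]^{-1},\qquad
\mathcal E(m)=\iint\frac{m(dz)\,m(dw)}{g(|z-w|)} .
\end{gather*}
Here the covers are finite or countable, $m$ ranges over the probability
measures on $A$, and $1/g(0)=\infty$.

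We will use two growth conditions:
\begin{gather}
V(2\tau)\le L\,V(\tau)\quad\text{for some $L$ and all small $\tau$},\label{D}\\
\int_\tau^1\frac{dr}{r\,g(r)}=O\Big(\frac1{g(\tau)}\Big)
\quad\text{as }\tau\downarrow0.\label{I}
\end{gather}
The second implies the first, because its left-hand side is at least
$\int_{2\tau}^{4\tau}V(r)r^{-D-1}dr\ge cV(2\tau)\tau^{-D}$. It also makes $g$
bounded near $0$. The integral then diverges as $\tau\downarrow0$, so that
$g(0+)=0$, in agreement with our convention.

\section{Criteria for hitting probabilities}\label{s3}

Let $K\subset\R^{d_1}\times\dots\times\R^{d_k}$ be compact. Let
$M=\{M(x),\,x\in K\}$ be a continuous $\R^D$-valued Gaussian field with mean
$f$, such that $M-f$ has i.i.d.\ components. Set
\[
\sigma_x^2=\Var M_1(x),\qquad \dd(x,y)^2=\Var\big(M_1(x)-M_1(y)\big).
\]
The upper bound requires the first of the following hypotheses, and the lower
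bound requires both.
\begin{itemize}
\item[$(H_1)$] $\inf_K\sigma_x>0$, and
$\dd(x,y)+|f(x)-f(y)|\le C\rho(x,y)$ whenever $\rho(x,y)$ is small enough.
\item[$(H_2)$] $\dd(x,y)\ge c\rho(x,y)$ whenever $\rho(x,y)$ is small enough,
and $|\sigma_x^2-\sigma_y^2|=o(\rho(x,y))$ uniformly as $\rho(x,y)\to0$.
\end{itemize}
Continuity amounts to a choice of version. Indeed, \eqref{D} bounds $V$ below,
and hence each $q_i$ above, by a positive power near $0$, so Kolmogorov's
criterion applies under $(H_1)$.

Fix $x,y\in K$ and regress $M(y)-M(x)$ on $M(x)$. We may write
\begin{equation}\label{reg}
M(x)=f(x)+\sigma_x\eta,\qquad M(y)-M(x)=f(y)-f(x)+a\eta+b\zeta,
\end{equation}
where $\eta,\zeta$ are independent standard Gaussian vectors in $\R^D$, and the
scalars $a$ and $b\ge0$ satisfy $a^2+b^2=\dd(x,y)^2$. Under $(H_1)$, for small
$\rho(x,y)$,
\begin{equation}\label{inc}
|M(y)-M(x)|\le C\rho(x,y)\,(1+|\eta|+|\zeta|).
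\end{equation}
We denote the standard Gaussian density on $\R^D$ by $\gamma$.

\subsection{Upper bounds}

\begin{lem}\label{l:one}
Assume $(H_1)$ and let $p\ge1$. For every Borel set $B\subset\R^D$ and all
$x,y\in K$ with $\rho(x,y)$ small enough,
\begin{equation}\label{one}
P(M(x)\in B)\le C|B|,\qquad
E\big[|M(y)-M(x)|^p\,\one_{\{M(x)\in B\}}\big]\le C_p\,\rho(x,y)^p\,|B| .
\end{equation}
\end{lem}

\begin{proof}
The event $\{M(x)\in B\}$ confines $\eta$ to a set of volume $\sigma_x^{-D}|B|$.
Both $\gamma(\eta)$ and
$\gamma(\eta)\int(1+|\eta|+|\zeta|)^p\gamma(\zeta)\,d\zeta$ are bounded
functions of $\eta$. The claim follows from \eqref{inc}.
\end{proof}

\begin{lem}\label{l:ball}
Assume $(H_1)$ and \eqref{D}. For all small $\eps>0$ and all $z\in\R^D$,
\[
P\big(M(K)\cap B_\eps(z)\ne\emptyset\big)\le C g(\eps).
\]
\end{lem}

\begin{proof}
Fix $p\ge1$ with $L^{1/p}<2$, and let $F(x)=(2\eps-|M(x)-z|)_+$. With
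$B=B_{2\eps}(z)$ we have
\[
F(x)\le2\eps\,\one_{\{M(x)\in B\}},\qquad
(F(x)-F(y))_+\le|M(x)-M(y)|\,\one_{\{M(x)\in B\}} .
\]
By Lemma \ref{l:one}, the $p$-th moments of the left-hand sides are at most
$C\eps^p\eps^D$ and $C\rho(x,y)^p\eps^D$, respectively.

For $n\ge0$, let $K_n$ be a $2^{-n}\eps$-net of $K$ with
$\#K_n\le C/V(2^{-n}\eps)\le CL^n/V(\eps)$. For $x\in K$ choose $\pi_nx\in K_n$
with $\rho(x,\pi_nx)\le2^{-n}\eps$. Then
\[
\max_{K_{n+1}}F\le\max_{K_n}F+\max_{x\in K_{n+1}}\big(F(x)-F(\pi_nx)\big)_+ ,
\]
and $\max_{K_n}F\to\max_KF$ by continuity. Sum over $n$, and bound the $p$-th
power of each maximum by the sum of the $p$-th powers. Minkowski's inequality
gives
\[
\big\|\max_KF\big\|_p\le C\sum_{n\ge0}2^{-n}\eps\,\big(\eps^D\,\#K_n\big)^{1/p}
\le C\eps\,g(\eps)^{1/p}\sum_{n\ge0}\big(L^{1/p}/2\big)^n
\le C\eps\,g(\eps)^{1/p}.
\]
If $M$ enters $B_\eps(z)$, then $\max_KF>\eps$. Markov's inequality ends the
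proof.
\end{proof}

\begin{teo}\label{t:up}
Assume $(H_1)$ and \eqref{D}. There is a constant $C$ such that, for every Borel
set $A\subset\R^D$,
\[
P(M(K)\cap A\ne\emptyset)\le C\,\mathcal H_g(A).
\]
\end{teo}

\begin{proof}
Cover $A$ by balls of small radii $r_i$. By Lemma \ref{l:ball} and \eqref{D},
the probability is at most $C\sum_ig(r_i)\le CL\sum_ig(2r_i)$. Take the infimum
over the covers.
\end{proof}

\begin{rem}
Lemma \ref{l:ball} shows that points are polar when $g(0+)=0$. Note also that
the last two proofs use nothing about $M$ except continuity and \eqref{one} for
one large $p$.
\end{rem}

\subsection{Lower bounds}

\begin{lem}\label{l:two}
Assume $(H_1)$ and $(H_2)$. There is $\tau_0>0$ such that, if
$0<\rho(x,y)\le\tau_0$, then for all $z,w\in\R^D$ and $\eps>0$,
\[
P\big(M(x)\in B_\eps(z),\,M(y)\in B_\eps(w)\big)
\le C\eps^{2D}\big(\rho(x,y)\vee|z-w|\big)^{-D}.
\]
\end{lem}

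\begin{proof}
Write $\rho=\rho(x,y)$. By \eqref{reg},
$\sigma_y^2=\sigma_x^2+2a\sigma_x+\dd(x,y)^2$, so $a=o(\rho)$. Hence
$b^2=\dd(x,y)^2-a^2\ge c\rho^2$ for small $\rho$. The affine map
$(\eta,\zeta)\mapsto(M(x),M(y))$ has Jacobian $(\sigma_xb)^D$. Therefore the
density of $(M(x),M(y))$ at the image $(z',w')$ of $(\eta,\zeta)$ is
\[
(\sigma_xb)^{-D}\gamma(\eta)\gamma(\zeta)
\le C\big[\rho\,(1+|\eta|+|\zeta|)\big]^{-D}\le C\big(\rho\vee|z'-w'|\big)^{-D},
\]
where the last step is \eqref{inc}. Let $r=\rho\vee|z-w|$. If $r\ge4\eps$, then
$\rho\vee|z'-w'|\ge r/2$ on $B_\eps(z)\times B_\eps(w)$, and we integrate the
density. If $r<4\eps$, the bound $P(M(x)\in B_\eps(z))\le C\eps^D$ is enough.
\end{proof}

\begin{teo}\label{t:low}
Assume $|K|>0$, $(H_1)$, $(H_2)$ and \eqref{I}. For each $N>0$ there is $c_N>0$
such that, for every Borel set $A\subset B_N(0)$,
\[
P(M(K)\cap A\ne\emptyset)\ge c_N\Capa_{1/g}(A).
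\]
\end{teo}

\begin{proof}
Constants in this proof may depend on $N$. Fix a compact set $S\subset K$ with
$|S|>0$, so small that $(H_1)$ and Lemma \ref{l:two} apply to all pairs of
distinct points of $S$. Since
$(\rho\vee\tau)^{-D}=D\int_\tau^\infty\one_{\{\rho\le r\}}r^{-D-1}dr$, condition
\eqref{I} gives
\begin{equation}\label{ker}
\int_S\int_S\frac{dx\,dy}{(\rho(x,y)\vee\tau)^D}
\le C\int_\tau^\infty\frac{V(r)\wedge1}{r^{D+1}}\,dr\le\frac C{g(\tau)},
\qquad0<\tau\le2N .
\end{equation}

Let $m$ be a probability measure on $A$ with $\mathcal E(m)<\infty$, and choose
a compact set $A'\subset A$ with $m(A')\ge1/2$. For $0<\eps\le1$ put
\[
Y_\eps=\eps^{-D}\int_Sdx\int_{A'}m(dz)\,\one_{\{M(x)\in B_\eps(z)\}} .
\]
On $S$, the functions $f$, $\sigma_x$ and $1/\sigma_x$ are bounded. The density
of $M(x)$ is thus bounded below on $B_{N+1}(0)$, and $EY_\eps\ge c$. By Lemma
\ref{l:two} and \eqref{ker}, $EY_\eps^2\le C\mathcal E(m)$. The Cauchy--Schwarz
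inequality yields
\[
P\big(\operatorname{dist}(M(S),A')<\eps\big)\ge P(Y_\eps>0)
\ge\frac{(EY_\eps)^2}{EY_\eps^2}\ge\frac c{\mathcal E(m)} .
\]
As $M(S)$ and $A'$ are compact, the events on the left decrease to
$\{M(S)\cap A'\ne\emptyset\}$ when $\eps\downarrow0$. It remains to optimize
over $m$.
\end{proof}

\section{The heat equation with fractional noise}\label{s4}

Let $H\in(1/2,1)$ and $\alpha\in[0,d)$, with $d-\alpha<4H$, and set
\[
\nu=H-\frac{d-\alpha}4\in(0,1).
\]
Let $\dot W^{H,\alpha}$ be a Gaussian noise that is fractional in time with
index $H$, and whose spatial spectral measure satisfies
$\mu(d\xi)\asymp|\xi|^{-\alpha}d\xi$. White noise in space corresponds to
$\alpha=0$. The solution of
\begin{equation}\label{spde}
\partial_tv=\Delta v+\dot W^{H,\alpha}\quad\text{on }(0,T]\times\R^d,
\qquad v(0,\cdot)=v_0,
\end{equation}
is $v=I_0+u$. Here $I_0$ is the heat flow of $v_0$, and $u$ is the Wiener
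integral of the heat kernel against the noise \cite{BT}.

Let $B^H$ be a standard fractional Brownian motion and, for $\lambda>0$, let
$Z_\lambda(t)=\int_0^te^{-\lambda(t-r)}dB^H(r)$. With $\alpha_H=H(2H-1)$,
\begin{equation}\label{covZ}
E[Z_\lambda(t)Z_\lambda(s)]
=\alpha_H\int_0^t\!\!\int_0^se^{-\lambda(t-r)-\lambda(s-r')}|r-r'|^{2H-2}dr'dr\ge0 .
\end{equation}
The heat kernel has Fourier transform $e^{-t|\xi|^2}$. So, by the isometry that
defines the Wiener integral, $u$ is the centred Gaussian field with covariance
\begin{equation}\label{cov}
E[u(t,x)u(s,y)]=\int_{\R^d}E\big[Z_{|\xi|^2}(t)Z_{|\xi|^2}(s)\big]
\cos(\xi\cdot(x-y))\,\mu(d\xi),
\end{equation}
where a normalizing constant has been absorbed in $\mu$.

Fix $I=[t_0,T]$ with $0<t_0<T$, and $J=[-R,R]^d$ with $R>0$. The variance
$\sigma_t^2$ of $u(t,x)$ does not depend on $x$. The first assertion below is
known (see \cite{BT2}).

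\begin{lem}\label{l:var}
We have $\|Z_\lambda(t)\|_2\asymp(t\wedge\lambda^{-1})^H$ uniformly in
$t,\lambda>0$. The function $t\mapsto\sigma_t^2$ is finite, bounded away from
zero and Lipschitz on $I$.
\end{lem}

\begin{proof}
Reversing time in \eqref{covZ},
\[
EZ_\lambda(t)^2=\alpha_H\int_0^t\!\!\int_0^te^{-\lambda(r+r')}|r-r'|^{2H-2}dr'dr .
\]
Dropping the exponential bounds this by $t^{2H}$, and integrating over $\R_+^2$
bounds it by $C\lambda^{-2H}$. Restricting to $[0,t\wedge\lambda^{-1}]^2$ gives
the lower bound. In particular,
\begin{equation}\label{mode}
EZ_{|\xi|^2}(t)^2\asymp(1+|\xi|)^{-4H},\qquad t\in I .
\end{equation}
The right-hand side is $\mu$-integrable, so $\sigma_t^2\asymp1$ on $I$. Finally,
for $t\in I$,
\[
0\le\frac d{dt}EZ_\lambda(t)^2
=2\alpha_He^{-\lambda t}\int_0^te^{-\lambda r}(t-r)^{2H-2}dr\le Ce^{-\lambda t_0},
\]
and $\int e^{-t_0|\xi|^2}\mu(d\xi)<\infty$.
\end{proof}

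\subsection{The canonical metric}

Define $q_1(\tau)=\tau^\nu$ and, for $0<\tau\le\ell:=2\sqrt dR$,
\[
q_2(\tau)=\begin{cases}\tau^{1\wedge2\nu},&\nu\ne1/2,\\
\tau\,\big(\log(e\ell/\tau)\big)^{1/2},&\nu=1/2.\end{cases}
\]
The case $\nu=1/2$ is the case $4H-(d-\alpha)=2$.

\begin{teo}\label{t:metric}
For $(t,x),(s,y)\in I\times J$,
\[
\|u(t,x)-u(s,y)\|_2\asymp q_1(|t-s|)+q_2(|x-y|).
\]
\end{teo}

\begin{proof}
Call the left-hand side $\dd$, and set $\dd_1=\|u(t,x)-u(s,x)\|_2$ and
$\dd_2=\|u(s,x)-u(s,y)\|_2$. By \eqref{cov},
\[
\dd^2=\dd_1^2+2\int\big(1-\cos(\xi\cdot(x-y))\big)
E\big[Z_{|\xi|^2}(t)Z_{|\xi|^2}(s)\big]\,\mu(d\xi).
\]
Thus $\dd_1\le\dd$ by \eqref{covZ}. The triangle inequality gives
$\dd_2\le\dd+\dd_1\le2\dd$ and $\dd\le\dd_1+\dd_2$. Hence
$\dd\asymp\dd_1+\dd_2$, and we can treat the two variables separately.

\smallskip\noindent\emph{Time.}
Let $h=t-s>0$. The process $Z_\lambda$ solves the Langevin equation
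\[
Z_\lambda(t)-Z_\lambda(s)=B^H(t)-B^H(s)-\lambda\int_s^tZ_\lambda(r)\,dr .
\]
The increment of $B^H$ has norm $h^H$. By Lemma \ref{l:var}, the last term has
norm at most $C\lambda^{1-H}h=C(\lambda h)^{1-H}h^H$. So there is $c_0>0$ such
that $\|Z_\lambda(t)-Z_\lambda(s)\|_2\asymp h^H$ when $\lambda h\le c_0$. For
every $\lambda$, the same norm is at most $C\lambda^{-H}$. In the integral
\[
\dd_1^2=\int\|Z_{|\xi|^2}(t)-Z_{|\xi|^2}(s)\|_2^2\,\mu(d\xi),
\]
the region $|\xi|^2\le c_0/h$ therefore contributes
$\asymp h^{2H}h^{-(d-\alpha)/2}=h^{2\nu}$. Its complement contributes at most
$C\int_{|\xi|^2>c_0/h}|\xi|^{-4H-\alpha}d\xi\le Ch^{2\nu}$. Thus
$\dd_1\asymp q_1(h)$.

\smallskip\noindent\emph{Space.}
Let $r=|x-y|\in(0,\ell]$. By \eqref{cov} and \eqref{mode},
\[
\dd_2^2\asymp\int\big(1-\cos(\xi\cdot(x-y))\big)(1+|\xi|)^{-4H}|\xi|^{-\alpha}d\xi .
\]
For $|\xi|\le1/r$, the first factor is comparable to $(\xi\cdot(x-y))^2$, whose
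spherical mean is $r^2|\xi|^2/d$. This region contributes
\[
\asymp r^2\int_0^{1/r}\frac{w^{d-\alpha+1}}{(1+w)^{4H}}\,dw
\asymp r^2\Big(1+\int_{1/\ell}^{1/r}w^{1-4\nu}dw\Big)\asymp q_2(r)^2 .
\]
Its complement contributes at most
$C\int_{1/r}^\infty w^{-1-4\nu}dw\le Cr^{4\nu}\le Cq_2(r)^2$. Thus
$\dd_2\asymp q_2(r)$.
\end{proof}

\subsection{Hitting probabilities for the system}

Let $U=(U_1,\dots,U_D)$ consist of independent copies of the solution $v$ of
\eqref{spde}. By Theorem \ref{t:metric}, $u$ has a continuous version on
$I\times J$, which we use. Take $k=2$, $d_1=1$, $d_2=d$, and put
\[
Q=\frac1\nu+\frac d{1\wedge2\nu},\qquad
g(\tau)=\tau^{D-1/\nu}\big(q_2^{-1}(\tau)\big)^{-d}.
\]
If $\nu\ne1/2$, then $g(\tau)=\tau^{D-Q}$ near $0$. If $\nu=1/2$, then
$\log q_2(r)\sim\log r$ as $r\downarrow0$. Consequently
$q_2^{-1}(\tau)\asymp\tau(\log\frac1\tau)^{-1/2}$ and
$g(\tau)\asymp\tau^{D-Q}(\log\frac1\tau)^{d/2}$ near $0$. The next statement
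comprises both cases of \cite[Theorem 4.2]{HS}.

\begin{teo}\label{t:spde}
Suppose that $D>Q$ and that
$|I_0(t,x)-I_0(s,y)|\le C\big(q_1(|t-s|)+q_2(|x-y|)\big)$ on $I\times J$. There
is a constant $C$ such that, for every Borel set $A\subset\R^D$,
\[
P(U(I\times J)\cap A\ne\emptyset)\le C\,\mathcal H_g(A).
\]
For each $N>0$ there is $c_N>0$ such that, for every Borel set
$A\subset B_N(0)$,
\[
P(U(I\times J)\cap A\ne\emptyset)\ge c_N\Capa_{1/g}(A).
\]
\end{teo}

\begin{proof}
Lemma \ref{l:var} and Theorem \ref{t:metric} give $(H_1)$ and $(H_2)$ on
$K=I\times J$. For the last part of $(H_2)$, note that
$|\sigma_t^2-\sigma_s^2|\le C|t-s|\le C\rho^{1/\nu}$ and $\nu<1$.

Let $\kappa=(D-Q)/2>0$. In both cases $\tau^{-\kappa}g(\tau)$ is comparable on
$(0,1]$ to an increasing function. Thus $g(r)\ge c\,(r/\tau)^\kappa g(\tau)$ for
$\tau\le r\le1$. Integrating gives \eqref{I}, and hence \eqref{D}. Theorems
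\ref{t:up} and \ref{t:low} now apply.
\end{proof}

\section{Auxiliary lemmas}\label{s5}

We now recall the hypotheses of the abstract criteria of \cite{HS} and deduce
ours from them. Those criteria have either $k=1$, in which case we write $q=q_1$
and $d=d_1$, or $k=2$ and $K=I\times J$ with compact sets $I,J$.

\medskip\noindent\textbf{Hypotheses for the upper bounds.}
In \cite[Theorem 3.2]{HS}, $M$ is continuous near $K$ and its variance is
bounded below. The gauge $q$ is differentiable and, for small $r$ and $\tau$,
\begin{equation}\label{hq}
q(r\tau)\le\varphi(\tau)q(r),\qquad r\dot q(r\tau)\le\psi(\tau)q(r\tau),
\end{equation}
where $\varphi\psi$ is integrable at $0$ (even with a logarithmic weight). The
increments are controlled only on average: uniformly in $x\in K$ and small
$\eps$,
\begin{equation}\label{avg}
E\int_{B_\eps(x)}\int_{B_\eps(x)}
\exp\Big(\frac{|M(y)-M(y')|}{q(|y-y'|)}\Big)dy\,dy'\le C\eps^{2d}.
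\end{equation}
We pass to a pointwise bound by Campanato's telescoping of averages \cite{Ca}.

\begin{lem}\label{l:aux1}
Under \eqref{hq}, there is $\theta\in(0,1/2)$ such that
$q^{-1}(\tau)\ge\theta q^{-1}(2\tau)$ for small $\tau$. If \eqref{avg} also
holds, then $\|M(x)-M(y)\|_2\le Cq(4|x-y|)$ for $x,y\in K$ close enough.
\end{lem}

\begin{proof}
Integrating $r\dot q(r\tau)\le\varphi(\tau)\psi(\tau)q(r)$ over
$0<\tau<\theta$ gives $q(\theta r)\le q(r)/2$, if $\theta$ is small. This is the
first claim.

Let $r=|x-y|$, $B^0=B_{2r}(x)$ and $B^n=B_{\theta^{n-1}r}(y)$ for $n\ge1$. These
balls are nested, and consecutive radii have ratio at least $\theta$. Let
$\bar M_n$ be the average of $M$ over $B^n$. Since $w\le e^w$, \eqref{avg} gives
\[
E|\bar M_{n+1}-\bar M_n|\le Cq(\diam B^n)\le C2^{-n}q(4r).
\]
By continuity $\bar M_n\to M(y)$, so $E|M(y)-\bar M_0|\le Cq(4r)$. The same
holds for $M(x)$, using balls centred at $x$. Finally, the $L^1$ and $L^2$ norms
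of a Gaussian vector in $\R^D$, centred or not, are comparable.
\end{proof}

Thus \eqref{D} and $(H_1)$ hold for the gauge $q(4\,\cdot)$, and this change of
gauge multiplies $g$ by a constant. In \cite[Theorem 3.3]{HS}, \eqref{hq} is
assumed for $q_1$ and $q_2$. Condition \eqref{avg} is assumed in each variable,
with a supremum over the other variable inside the expectation. Lemma
\ref{l:aux1} then applies in each variable, uniformly in the other one. Passing
from $(t,x)$ to $(s,y)$ through $(s,x)$ gives $(H_1)$ for the gauges
$q_i(4\,\cdot)$, and \eqref{D} holds as before. So Theorem \ref{t:up} contains
\cite[Theorems 3.2 and 3.3]{HS}, without their assumption that $g$ increases.

\medskip\noindent\textbf{Hypotheses for the lower bounds.}
In \cite[Theorems 3.4 and 3.5]{HS} it is assumed that $|K|>0$,
$\sigma_x\asymp1$, $\dd\asymp\rho$, $|f(x)-f(y)|\le C\rho(x,y)$, and
$|\sigma_x^2-\sigma_y^2|\le C\|M_1(x)-M_1(y)\|_2^{1+\kappa}$ for some
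$\kappa>0$. These conditions give $(H_1)$ and $(H_2)$ at once. The gauges are
required to satisfy one of the conditions of the following lemma.

\begin{lem}\label{l:aux2}
Each of the following conditions implies \eqref{I}.
\begin{enumerate}
\item $k=1$ and $v_q(\tau)g(\tau)$ is bounded near $0$, where
\[
v_q(\tau)=\int_{q^{-1}(\tau)}^{\diam K}q(w)^{-D}w^{d-1}dw .
\]
\item $k=2$, the $q_i$ are differentiable with decreasing derivatives on an
interval $(0,c_1)$, and $\bar v_q(\tau/2)g(\tau)$ is bounded near $0$, where,
with $a_i=q_i^{-1}$,
\[
\bar v_q(\tau)=\int_\tau^{c_1}r^{1-D}a_1(r)^{d_1-1}a_2(r)^{d_2-1}
\dot a_1(r)\dot a_2(r)\,dr .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The upper limit $1$ in \eqref{I} may be replaced by any small $\tau_1>0$, since
the integrals are positive and increase as $\tau\downarrow0$. Integration by
parts gives
\[
D\int_\tau^{\tau_1}\frac{dr}{r\,g(r)}\le\frac1{g(\tau)}+\int_\tau^{\tau_1}r^{-D}dV(r).
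\]
In case 1, the substitution $r=q(w)$ bounds the last integral by $d\,v_q(\tau)$.
In case 2, each $a_i$ is convex near $0$ and vanishes at $0$, so
$a_i(r)\le r\dot a_i(r)$. Therefore
\[
\dot V=a_1^{d_1-1}a_2^{d_2-1}\big(d_1\dot a_1a_2+d_2a_1\dot a_2\big)
\le(d_1+d_2)\,r\,a_1^{d_1-1}a_2^{d_2-1}\dot a_1\dot a_2 ,
\]
and the last integral is at most $(d_1+d_2)\bar v_q(\tau/2)$.
\end{proof}

So Theorem \ref{t:low} contains \cite[Theorems 3.4 and 3.5]{HS}, which are
understood for the continuous version of the field. Their additional assumption,
that correlations at distinct points are less than $1$, is not needed.

\end{document}
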